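# A short proof that LP-trees represent exactly the level-planar embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brückner and Rutter showed that the level-planar embeddings of a biconnected single-source level graph are represented by an SPQR-tree-like structure, the LP-tree, which can be computed in linear time. We give a short proof of their theorem, for the same tree and including vertex demands. It rests on one criterion: an embedding is level planar exactly when every cycle reaches above the demand of every vertex it encloses. Each direction of the theorem then follows by examining a single cycle.

## 1. Introduction

The SPQR-tree describes all planar embeddings of a biconnected graph by independent choices of two kinds: permute parallel edges, or mirror a skeleton. Brückner and Rutter [3] constructed the LP-tree, which offers the same two kinds of choice, and proved the following.

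**Theorem** ([3, Theorem 3]). *Let G be a biconnected, single-source, level-planar graph. The LP-tree of G represents exactly the level-planar embeddings of G and can be computed in linear time.*

They derive algorithms for partial, constrained and simultaneous level planarity. Fink, Pfretzschner, Rutter and Sieper [5] apply the theorem to clustered level planarity. We know of no proof other than that of Brückner and Rutter. Our numbering and comparison refer to the arXiv version of [3].

**The known proof** has three stages.

1. Level planarity is characterized through faces, by augmenting to st-graphs and drawing those (Lemmas 3–5).
2. The children of P-nodes are shown to be freely permutable, by rerouting such augmentations (Lemmas 7 and 8).
3. An induction over a sequence of "restricted decomposition trees" maintains five conditions at once (Lemma 9). One of them says that the space around every node is the same in all embeddings represented so far.

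**What is new** is a proof that uses no st-augmentation, no restricted trees and no such invariant. Faces change when the embedding changes, but cycles do not, so we express level planarity through cycles (Lemma 1).

- The subgraphs that the LP-tree forbids us to flip are exactly those that can be bypassed by a low path (Lemma 4). This property does not depend on the embedding, so nothing has to be maintained from one flip to the next. A single flipping lemma (Lemma 5) handles both P-nodes and R-nodes.
- For the converse we compare two level-planar embeddings directly, along one cycle, without passing through intermediate embeddings (Section 5).

The construction of the tree, the statement of Lemma 2 and the implementation in Section 6 follow [3], but we assume no result of [3]. Besides elementary facts on plane graphs, correctness uses only the standard properties of SPQR-trees listed in Section 3. As in [3], the running time also relies on a known algorithm for finding one level-planar embedding.

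Our criterion is a cycle version of the face condition in [3], in the spirit of Thomassen's cycle condition for upward planarity [10]. Its proof uses the sweep idea of Lempel, Even and Cederbaum [9]. Reading the side of a cycle off a single skeleton is a technique used in [1, 2].

## 2. A cycle criterion

### Definitions

A *level graph* is a simple graph in which every vertex v has an integer *level* ℓ(v), and adjacent vertices have different levels. Edges are directed upwards. Our graphs have a single source s, so every other vertex has a lower neighbour. Every vertex also has an integer *demand* d(v) ≥ ℓ(v). For a subgraph or a face X, let ℓ(X) be the largest level of a vertex on X.

A *level drawing* is a crossing-free drawing with each vertex v on the line y = ℓ(v) and with strictly y-monotone edges. An *embedding* is a planar rotation system together with an outer face. It is *level planar* if some level drawing realizes it and every vertex w not on the outer face lies on a face f with ℓ(f) > d(w). The case d = ℓ is ordinary level planarity.

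As in [3], the LP-tree is defined after the following normalization.

> **(N)** There is a vertex t adjacent to s with d(w) < ℓ(t) = d(t) for all w ≠ t. Only embeddings with the edge st on the outer face are considered.

To achieve (N), add a vertex t above all demands and join it to s and to all vertices of the old top level. Every level drawing extends to the new graph, with st on the far left. The old outer face is cut into faces that all contain t, and the other faces are unchanged. So the level-planar embeddings of the old graph are exactly the restrictions of those of the new one. Biconnectivity and the single source are preserved.

We assume (N) from now on. We also take the outer face to be the face on the left of st; the other choice merely moves st to the far right of the drawing. An embedding is then just a planar rotation system. Since t is on the outer face, the demand condition becomes:

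> **(D)** Every vertex w ≠ t lies on a face f with ℓ(f) > d(w).

A cycle *encloses* whatever lies in its bounded open region. Recall that every bounded face of a plane graph is enclosed by a cycle contained in its boundary. In a level drawing, every point enclosed by a cycle C lies below height ℓ(C). Hence in a level-planar embedding

$$\ell(f)\le \ell(C)\quad\text{whenever the cycle } C \text{ encloses the face } f. \tag{1}$$

### The criterion

The following lemma does not require biconnectivity.

**Lemma 1.** *An embedding is level planar if and only if*

$$d(w)<\ell(C)\quad\text{whenever a cycle } C \text{ encloses a vertex } w. \tag{$*$}$$

*Proof.* A cycle that encloses w encloses all faces at w. So (D) and (1) imply (∗).

Conversely, assume (∗). Suppose (D) fails at w. Then w is not on the outer face, and deleting w merges its faces into one bounded face of level at most d(w). A cycle in the boundary of that face encloses w, contrary to (∗). So (D) holds.

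It remains to find a level drawing. For ℓ(s) < y ≤ ℓ(t), let $G_y$ be the subgraph induced by the vertices of level less than y. It is connected, because s is the only source. By (∗), all other vertices lie in its outer face. Follow a simple closed curve clockwise, closely around $G_y$, and list the edges leaving $G_y$ in the order they are crossed, starting with st. Call this list $L_y$.

Let v ≠ t be a vertex of level y, and let e and e′ be its first and last incoming edges in $L_y$. If e ≠ e′, they form with a path of $G_y$ a cycle C of level y. Our curve starts outside C and crosses it only at e and e′. So the edges listed between e and e′ run inside C. By (∗), C encloses no vertex of level y or more. Hence all these edges end at v, and no outgoing edge of v runs inside C.

Thus the incoming edges of v form an interval of $L_y$, and they are consecutive around v, in the order of that interval. This is trivially true if e = e′. Consequently $L_{y+1}$ arises from $L_y$ by replacing the interval of each vertex of level y with its outgoing edges, in clockwise order.

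Now draw G from the bottom up, keeping the unfinished edges in the left-to-right order $L_y$ just below height y. At height y, merge each interval into its vertex and start the outgoing edges of that vertex. At height ℓ(t), merge all remaining edges into t. This level drawing has the given rotation system and has st leftmost. ∎

## 3. The LP-tree

From now on G is biconnected and level planar.

### Decomposition trees

We use the standard decomposition trees along pairs of vertices, rooted at the node for the edge st. Each node μ has a multigraph skel(μ), its *skeleton*, whose vertices are vertices of G. Each skeleton edge uv stands for a subgraph of G, its *expansion*, which contains a u–v path and meets the rest of G only in u and v. The expansions of the edges of one skeleton partition E(G).

The skeleton of a non-root node μ has a *parent edge*, whose expansion contains st. Its ends are the *poles* of μ. The union of the other expansions is denoted G(μ). If μ is a leaf, G(μ) is a single edge. Otherwise these expansions are the graphs G(ν) of the children ν of μ. *Contracting* an arc of the tree glues the two skeletons at the child's poles and deletes the two skeleton edges that refer to each other.

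Choosing a planar rotation system for every skeleton determines an embedding of G, which the tree is said to *represent*. Seen from any one node, this embedding arises, on the sphere, by replacing each skeleton edge with a thin disc containing its expansion. In particular, the faces of a skeleton correspond to faces of G.

We say that the two faces at the parent edge of μ *flank* μ. Both contain the poles. They are the only faces of G with edges both in and outside G(μ).

We use the following standard facts [4, 6, 7]. The *SPQR-tree* is a decomposition tree that represents all embeddings of G, has total size O(|V(G)|), and can be computed in linear time. Its root and leaves are Q-nodes, one for each edge of G. Every other node is of one of three types:

- an S-node, whose skeleton is a cycle;
- a P-node, whose skeleton consists of at least three parallel edges;
- an R-node, whose skeleton is a simple 3-connected graph.

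No two S-nodes are adjacent.

### The construction of Brückner and Rutter

The *inner vertices* of G(μ) are those other than the poles. The *height* h(μ) is the largest demand of an inner vertex, or −∞ if there is none. Call μ *short* if one of its poles has level greater than h(μ). (This is "I shape" in [3].)

Fix a level-planar *reference embedding* Γ, and start from the SPQR-tree.

1. While some P-node has a child that is not short, choose a child ν of maximum height. Replace the P-node by an R-node whose skeleton has three parallel edges: the parent edge, an edge for ν, and an edge for a new P-node holding the other children. If there is only one other child, simply relabel the P-node as an R-node.
2. Contract every arc from an R-node to an S-child, labelling the result R. Call the resulting tree T.
3. Call the arc into a node μ *rigid* if some face f of Γ that flanks μ has ℓ(f) ≤ h(μ), and *flexible* otherwise. Contract all rigid arcs, labelling the results R.

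The result is the **LP-tree**. It represents the embeddings obtained by ordering the children of each P-node arbitrarily and giving each R-skeleton either the embedding induced by Γ or its mirror image.

**Lemma 2.** *Whenever Step 1 chooses a child ν, this child is first or last among its siblings in every level-planar embedding. Consequently T represents every level-planar embedding.*

*Proof.* Otherwise take a pole-to-pole path through each of the two siblings next to ν. Together they form a cycle that encloses the inner vertices of G(ν). Its level is at most h(ν), because ν has maximum height and is not short. This contradicts (∗).

Step 1 keeps all orders with ν first or last, so it loses no level-planar embedding. Step 2 only subdivides skeleton edges, so it loses no embedding. ∎

**Lemma 3.** *Both ends of a rigid arc of T are R-nodes.*

*Proof.* An arc into a short node is flexible, since the flanking faces contain the poles. The leaves and the child of the root are short. After Step 1, so are all P-nodes and their children. After Step 2, the parent of an S-node is a P-node or the root, so S-nodes are short too. Finally, a child of an S-node has the same flanking faces as the S-node and no greater height, so the arc into it is also flexible. ∎

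Every R-skeleton of T arises from a 3-connected graph, or from three parallel edges, by subdividing edges other than the parent edge. It therefore inherits two familiar properties of those graphs:

> **(R)** The skeleton has exactly two embeddings, which are mirror images. The two faces at its parent edge share only that edge and the poles.

Given an embedding represented by T, let the *sign* of an R-node be + if its skeleton is embedded as in Γ, and − otherwise. By Lemma 3, the LP-tree represents exactly those embeddings represented by T in which the two ends of every rigid arc have the same sign.

## 4. Every represented embedding is level planar

A *piece* H is either a graph G(μ) or a union G(ν) ∪ G(ν′), where ν and ν′ are consecutive children of a P-node. Its poles, inner vertices and height h(H) are defined as before. A piece is drawn in a closed disc that contains nothing else of G and whose boundary meets G only in the poles. To *flip* H is to reflect the contents of this disc, keeping the poles fixed.

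A *bypass* of H is a path P between the poles that uses no edge of H and has ℓ(P) ≤ h(H). Whether H has a bypass does not depend on the embedding.

**Lemma 4.** *The arc into μ is rigid if and only if G(μ) has a bypass.*

*Proof.* If a flanking face f has ℓ(f) ≤ h(μ), the part of its boundary outside G(μ) is a bypass.

Conversely, a bypass and a pole-to-pole path in G(μ) form a cycle C with ℓ(C) ≤ h(μ). In Γ, the boundary of the disc of G(μ) crosses C exactly at the two poles. So the two flanking faces lie on opposite sides of C. The enclosed one has level at most h(μ), by (1). ∎

**Lemma 5.** *In any level-planar embedding, flipping a piece H that has no bypass gives a level-planar embedding.*

*Proof.* We check (∗). We need only consider a cycle C that encloses a vertex w after the flip but not before.

A cycle with all or none of its edges in H encloses the same vertices before and after the flip. So C consists of a pole-to-pole path in H and a pole-to-pole path P outside H. The flip changes C only within the disc, so w is an inner vertex of H. Since P is not a bypass,

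$$\ell(C)\ge \ell(P)>h(H)\ge d(w). \qquad ∎$$

Now let Γ′ be represented by the LP-tree. We turn Γ into Γ′ by visiting the nodes of the LP-tree from the root down.

- At an R-node μ whose skeleton is currently the mirror image of the desired one, flip G(μ). The arc into μ is flexible, so G(μ) has no bypass by Lemma 4.
- At a P-node, sort the children by swapping consecutive ones. Perform each swap by flipping the union of the two children. Both are short, so one pole lies above the height of the union, and there is no bypass.

Each flip also mirrors some skeletons below the visited node, which are treated later. It changes no other skeleton. So we arrive at Γ′, and Γ′ is level planar by Lemma 5.

## 5. Every level-planar embedding is represented

Let Γ′ be level planar. By Lemma 2 it is represented by T, so it gives every R-node of T a sign. We must show that the two ends of every rigid arc have the same sign.

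### Reading off a sign

Let ν be an R-node of T, and let C be a cycle of G that is not contained in the expansion of a single edge of skel(ν). Fix a direction of traversal, so that C has a left side and a right side. The skeleton edges whose expansions C uses form a cycle $C_\nu$ of skel(ν).

For a vertex x of G, let $x_\nu$ be x itself if x is a skeleton vertex, and otherwise the skeleton edge whose expansion contains x. If $x_\nu$ is not on $C_\nu$, then x is not on C, and x lies on the same side of C as $x_\nu$ does of $C_\nu$. Mirroring the skeleton exchanges the two sides. Therefore:

> **(S)** If $x_\nu$ is not on $C_\nu$, then ν has sign + exactly when x lies on the same side of C in Γ′ as in Γ.

### The argument

Suppose the arc into μ is rigid. Let f be a face of Γ that flanks μ and has ℓ(f) ≤ h(μ). Let C be its boundary, which is a cycle because G is biconnected. Since ℓ(C) ≤ h(μ) < ℓ(t), the cycle avoids t. So there is a lowest ancestor α of μ with C ⊆ G(α), and α ≠ μ.

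Let ν be any node on the tree path from μ to α, other than α. Then C has edges both in and outside G(ν), so f flanks ν. Moreover

$$\ell(C)\le h(\mu)\le h(\nu). \tag{2}$$

So every arc on this path is rigid, and by Lemma 3 all its nodes are R-nodes. It suffices to show that every such ν has the same sign as α, since the path contains both μ and its parent.

*The side of t gives the sign of α.* As st lies outside G(α), the object $t_\alpha$ is the parent edge or a pole of α. It is not on $C_\alpha$, because C lies in G(α) and avoids t. So (S) applies to α and t.

*The side of a vertex w gives the sign of ν.* Choose an inner vertex w of G(ν) with d(w) = h(ν). By (D), w lies on a face g of Γ with ℓ(g) > h(ν). By (2), g ≠ f. All vertices of G(ν) have level at most h(ν), including the poles, which lie on C. So the boundary of g leaves G(ν), and g is the other face that flanks ν.

Thus f and g correspond to the two faces at the parent edge of skel(ν). The first is bounded by $C_\nu$. The boundary of the second contains $w_\nu$, which is neither the parent edge nor a pole. By (R), $w_\nu$ is not on $C_\nu$. So (S) applies to ν and w.

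*The two signs agree.* We have ℓ(C) ≤ d(w) by (2). So by (∗), w lies outside C in both Γ and Γ′. The same holds for t, which is on the outer face. Hence, in passing from Γ to Γ′, either both w and t switch between the left and right sides of C, or neither does. By (S), ν and α have the same sign.

Together with Section 4, this proves that the LP-tree represents exactly the level-planar embeddings.

## 6. Linear time

Let n = |V(G)|. Only the relative order of the levels and demands matters. As usual, we take them to be given as integers of magnitude O(n).

**The reference embedding.** Jünger and Leipert [8] compute in linear time the embedding of a level drawing of any level-planar graph without demands. Edges may span several levels.

To remove the demands, attach to every vertex w with d(w) > ℓ(w) a new leaf w′ on level d(w). Call the resulting graph G⁺, and set all its demands equal to the levels.

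The graph G⁺ is level planar. Indeed, take a level-planar embedding of G and put each w′ into a face f at w given by (D). A cycle that encloses w′ encloses f, so by (1) its level exceeds ℓ(w′). The old vertices still satisfy (∗), and Lemma 1 applies.

Run the algorithm of [8] on G⁺ and move st to the far left. In the corresponding level drawing, a cycle C that encloses w also encloses w′, if w′ exists. Whether or not it exists, d(w) < ℓ(C). By Lemma 1, deleting the new leaves gives a level-planar embedding Γ of G.

**Skeleton embeddings.** Compute the SPQR-tree. For each end v of each skeleton edge, choose an edge of its expansion incident to v. One bottom-up pass does this for the child edges, and one top-down pass does it for the parent edges. A single bucket sort of the chosen edges by their positions in the rotations of Γ then gives all skeleton embeddings.

**Heights.** The height of a node is the maximum of the heights of its children and the demands of its skeleton vertices other than the poles. So one bottom-up pass computes all heights. We run it before Step 1 and again after Step 2.

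**Step 1.** Keep the children of each P-node in a list, ordered as in Γ. By Lemma 2, either all of them are short, or the higher of the two end children has maximum height and is not short. Removing that child and inserting an R-node above the remaining list takes constant time. There are O(n) such operations.

**Steps 2 and 3.** Compute ℓ(f) for every face f of Γ by walking around it. The faces that flank a leaf are the two faces at its edge. For any other non-root node, each skeleton face at the parent edge also contains a child edge, and so corresponds to the face that flanks this child on that side. Hence one bottom-up pass finds all flanking faces, and with them the rigid arcs.

Each contraction splices the rotations at two poles. All contractions together therefore take time linear in the total size of the skeletons, which is O(n).

This completes the proof of the Theorem. ∎
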